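# A short proof of the quasi-regularity criterion on Wasserstein space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren, Wang and Wittmann proved a criterion for the quasi-regularity of Dirichlet forms on the $p$-Wasserstein space over a Banach space. We give a short proof of the full criterion. It uses one sequence of test functions: the distances to the simplices of measures carried by finite sets. From these we build a single function of finite energy with compact sublevel sets. The proof needs no compactness criterion for sets of measures, and no potential theory beyond the definition of capacity. It also applies over complete Riemannian manifolds.

## 1. The theorem

Let $X$ be a separable real Banach space, let $1\le p<\infty$, and let $q=p/(p-1)\in(1,\infty]$. Write $\mu(\psi)=\int\psi\,d\mu$. Let $\mathcal P_p$ be the set of Borel probability measures on $X$ with $\mu(\|\cdot\|^p)<\infty$, with the metric

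$$W_p(\mu,\nu)=\inf_\pi\Big(\int\|x-y\|^p\,d\pi(x,y)\Big)^{1/p},$$

where $\pi$ ranges over the couplings of $\mu$ and $\nu$. This space is complete and separable, as it is over any complete separable metric space [V, Theorem 6.18].

**Cylinder functions.** Let $C_b^1(\mathbb R^m)$ denote the bounded $C^1$ functions with bounded gradient. A cylinder function on $X$ has the form $G(\ell_1,\dots,\ell_m)$, with $G\in C_b^1(\mathbb R^m)$ and $\ell_i\in X^*$. A cylinder function on $\mathcal P_p$ has the form

$$f(\mu)=g\big(\mu(\psi_1),\dots,\mu(\psi_k)\big),$$

with $g\in C_b^1(\mathbb R^k)$ and cylinder functions $\psi_i$ on $X$. Such an $f$ is continuous. Its intrinsic derivative $Df(\mu):X\to X^*$ represents the functional $\phi\mapsto\frac{d}{d\varepsilon}\big|_{\varepsilon=0}f(\mu\circ(\mathrm{id}+\varepsilon\phi)^{-1})$ on $L^p(\mu;X)$. Differentiation under the integral gives

$$Df(\mu)(x)=\sum_{i=1}^k\partial_ig\big(\mu(\psi_1),\dots,\mu(\psi_k)\big)\,\nabla\psi_i(x).\tag{1}$$

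**Quasi-regularity.** Let $\Lambda$ be a Borel probability measure on $\mathcal P_p$, and let $(\mathcal E,\mathcal D)$ be a symmetric Dirichlet form in $L^2(\Lambda)$. Write $\mathcal E(f)=\mathcal E(f,f)$. The domain $\mathcal D$ is a Hilbert space with $\|f\|_{\mathcal D}^2=\mathcal E(f)+\Lambda(f^2)$. The capacity of an open set $O$ is

$$\operatorname{Cap}(O)=\inf\big\{\|f\|_{\mathcal D}^2:\ f\in\mathcal D,\ f\ge1\ \ \Lambda\text{-a.e. on }O\big\}.$$

For other sets, take the infimum over open supersets. A *nest* is a sequence of closed sets $K_n$ with $\operatorname{Cap}(\mathcal P_p\setminus K_n)\to0$. A function is *quasi-continuous* if its restriction to each member of some nest is continuous. As in [RWW], which follows [MR], the form is *quasi-regular* if:

- **(Q1)** there is a nest of compact sets;
- **(Q2)** $\mathcal D$ has a dense subspace of quasi-continuous functions;
- **(Q3)** countably many quasi-continuous functions in $\mathcal D$ separate the points outside a set of capacity zero.

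**Theorem** ([RWW, Theorem 2.1]). *The form $(\mathcal E,\mathcal D)$ is quasi-regular if the following two conditions hold.*

- **(C1)** *There is $C<\infty$ such that every cylinder function $f$ on $\mathcal P_p$ belongs to $\mathcal D$ and satisfies*
$$\mathcal E(f)\le C\sup_{\mu\in\mathcal P_p}\|Df(\mu)\|_{L^q(\mu;X^*)}^2.$$
- **(C2)** *$\mathcal D$ has a dense subspace of quasi-continuous functions.*

In [RWW], $X$ is also assumed reflexive. We do not need this. As in [RWW], the case $p=1$ is included, and the form need not be local or have a square field operator.

## 2. Previous work and what is new

Condition (Q2) is (C2), and (Q3) is easy. The content of the theorem is (Q1).

The standard method for (Q1) is due to Röckner and Schmuland [RS1, RS2]. One bounds the energy of the truncated distance to the first $n$ points of a dense sequence in the state space. One then takes convex combinations and passes to a quasi-uniformly convergent subsequence.

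On $\mathcal P_p$, a direct application would require control of the functions $W_p(\cdot,\nu)$, which are given only by an optimization problem. For $p>1$, such control is part of the work of Fornasier, Savaré and Sodini [FSS] and Sodini [S] on the density of cylinder functions in Wasserstein Sobolev spaces. That work uses Kantorovich duality and estimates on optimal potentials.

The proof in [RWW] avoids these functions, and it is the only earlier proof of the full theorem that I know. It uses the characterization of relatively compact subsets of $\mathcal P_p$ by tightness and uniform integrability. It constructs one nest for each property and intersects the two.

**The new idea is to measure the distance to a simplex of measures instead of to finitely many measures.** If $F\subset X$ is finite, the probability measures carried by $F$ form a compact simplex. For proving total boundedness, a compact set serves as well as a finite one. But the distance from $\mu$ to this simplex is explicit: it is $\|\operatorname{dist}(\cdot,F)\|_{L^p(\mu)}$. We use these distances to prove the following statement.

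**Proposition.** *Under* (C1) *there is a function $V:\mathcal P_p\to[0,\infty]$ such that $V\in\mathcal D$, $\|V\|_{\mathcal D}\le1$, and $\{V\le R\}$ is compact for every $R<\infty$.*

The two proofs compare as follows.

| | Proof in [RWW] | Proof below |
|---|---|---|
| Test functions | Two families, giving two nests | One family |
| Compactness | Prokhorov-type criterion, with separate moment and tightness estimates | Closed and totally bounded |
| Energy bound | Two auxiliary functions with matched growth conditions, and three limits (truncation, mollification, approximation of the norm) | One explicit formula and one limit |
| Capacity | Quasi-uniform convergence [MR, Proposition III.3.5] and subadditivity | The definition only |

Several ingredients are classical. The use of convex combinations of a decreasing sequence comes from [RS1, RS2]. Distances to finite subsets of $X$, and their approximation through norming functionals, also occur in [RWW]. The quantity $\|\operatorname{dist}(\cdot,F)\|_{L^p(\mu)}$ is the quantization error [GL]. Functions with compact sublevel sets are a known tool for tightness of capacities [BR]. Our smoothing is the usual log-sum-exp approximation of a maximum.

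Apart from basic measure theory and the completeness of $\mathcal P_p$, we use only the Hahn–Banach theorem, the Banach–Saks theorem and uniqueness of Fourier transforms on $\mathbb R^m$.

## 3. Proof

Fix a dense sequence $(y_i)$ in $X$. By Hahn–Banach, choose $\ell_i\in X^*$ with $\|\ell_i\|\le1$ and $\ell_i(y_i)=\|y_i\|$. By density,

$$\|x\|=\sup_i\ell_i(x)\qquad(x\in X).\tag{2}$$

We use the following standard fact twice (compare [MR, Lemma I.2.12]).

**Lemma.** *Suppose $f_m\in\mathcal D$, $0\le f_m\le1$, $\mathcal E(f_m)\le C$, and $f_m\to f$ pointwise. Then $f\in\mathcal D$, $\mathcal E(f)\le C$, and $f$ is a limit in $\mathcal D$ of finite convex combinations of the $f_m$.*

*Proof.* By the Banach–Saks theorem, a bounded sequence in a Hilbert space has a subsequence whose arithmetic means converge in norm. Apply this to $(f_m)$ in $\mathcal D$. The means converge to $f$ in $L^2(\Lambda)$ by dominated convergence, so their limit in $\mathcal D$ is $f$. By convexity each mean has energy at most $C$, and hence so does $f$. ∎

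### Step 1. The distance to a simplex

Put

$$d_n(x)=\min_{j\le n}\|x-y_j\|,\qquad r_n(\mu)=\|d_n\|_{L^p(\mu)},\qquad u_n=\tanh r_n.$$

**(a) Each $r_n$ is continuous.** Apply Minkowski's inequality to $d_n(x)\le d_n(y)+\|x-y\|$ under any coupling of $\mu$ and $\nu$. This gives $r_n(\mu)\le r_n(\nu)+W_p(\mu,\nu)$.

**(b) $r_n\downarrow0$ pointwise.** Indeed, $d_n\downarrow0$ and $d_1\in L^p(\mu)$.

**(c) If $K\subset\mathcal P_p$ is closed and $\inf_n\sup_Kr_n=0$, then $K$ is compact.** Let $\Delta_n$ be the set of probability measures carried by $\{y_1,\dots,y_n\}$. Leaving the common mass in place shows that

$$W_p\Big(\sum_ja_j\delta_{y_j},\sum_jb_j\delta_{y_j}\Big)^p\le\max_{i,j\le n}\|y_i-y_j\|^p\sum_j|a_j-b_j|.$$

So $\Delta_n$ is a continuous image of the standard simplex, and is compact. Moving each $x$ to the first nearest point among $y_1,\dots,y_n$ transports $\mu$ to an element of $\Delta_n$ at distance at most $r_n(\mu)$. Thus, for every $\varepsilon>0$, the set $K$ lies within $\varepsilon$ of a compact set. It is therefore totally bounded. Being closed in a complete space, it is compact.

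### Step 2. The energy bound

We show that

$$u_n\in\mathcal D\quad\text{and}\quad\mathcal E(u_n)\le C\qquad\text{for every }n.\tag{3}$$

Fix $n$. We approximate $d_n$ by the functions $h_m$, $m\ge1$, defined by

$$A_m(z)=1+\sum_{i\le m}e^{m\ell_i(z)},\qquad B_m(x)=\frac1{n+1}\Big(e^{-m^2}+\sum_{j\le n}\frac1{A_m(x-y_j)}\Big),\qquad h_m=-\frac1m\log B_m.$$

They have three properties.

**(i) $h_m$ takes values in a compact subinterval of $(0,\infty)$.** This holds because
$$\frac{e^{-m^2}}{n+1}\le B_m\le\frac{n+e^{-1}}{n+1}<1.$$

**(ii) $\|\nabla h_m\|_{X^*}\le1$.** For positive $C^1$ functions $a$, the inequality $\|\nabla a\|\le ma$ is preserved by sums, positive multiples and reciprocals. It holds for positive constants and for $e^{m\ell_i(\cdot-y_j)}$. Hence it holds for $B_m$, which is the claim.

**(iii) $h_m\to d_n$ pointwise.** We have
$$\max_{i\le m}e^{\ell_i(z)}\le A_m(z)^{1/m}\le(m+1)^{1/m}e^{\|z\|},$$
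so $A_m(z)^{1/m}\to e^{\|z\|}$ by (2). Thus $B_m(x)$ is the average of $n+1$ positive terms whose $m$-th roots tend to $0,e^{-\|x-y_1\|},\dots,e^{-\|x-y_n\|}$. The average is within a factor $n+1$ of the largest term, so $B_m(x)^{1/m}\to e^{-d_n(x)}$.

The arguments for (i) and (ii) apply equally when $\ell_1(x),\dots,\ell_m(x)$ are replaced by free real variables. Hence $h_m^p$ is a cylinder function on $X$. By (i), the numbers $\mu(h_m^p)$ lie in a compact subinterval of $(0,\infty)$, near which $s\mapsto\tanh(s^{1/p})$ agrees with a function in $C_b^1(\mathbb R)$. Therefore

$$f_m(\mu)=\tanh\|h_m\|_{L^p(\mu)}$$

is a cylinder function on $\mathcal P_p$. By (1), (ii) and $|\tanh'|\le1$,

$$\|Df_m(\mu)(x)\|_{X^*}\le\Big(\frac{h_m(x)}{\|h_m\|_{L^p(\mu)}}\Big)^{p-1}.\tag{4}$$

The right side has norm $1$ in $L^q(\mu)$. For $p>1$ this is because $(p-1)q=p$, and for $p=1$ it is the constant $1$. So (C1) gives $\mathcal E(f_m)\le C$.

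By (ii) and (iii), $h_m(x)\le c+\|x\|$ with $c=\sup_mh_m(0)<\infty$. Dominated convergence now gives $f_m(\mu)\to u_n(\mu)$ for every $\mu\in\mathcal P_p$. The Lemma yields (3).

### Step 3. Proof of the Proposition and of (Q1)

By (b) and (3), the Lemma applies to $u_n\to0$. So there are finite convex combinations $v_k$ of the $u_n$ with $\|v_k\|_{\mathcal D}\le4^{-k}$. Each $v_k$ is continuous by (a). Since $(u_n)$ decreases, $v_k\ge u_{n_k}\ge0$ everywhere, where $n_k$ is the largest index used in $v_k$. Define, pointwise,

$$V=\sum_{k\ge1}2^kv_k.$$

The series also converges absolutely in $\mathcal D$, hence in $L^2(\Lambda)$, and the two sums agree almost everywhere. Thus $V\in\mathcal D$ and $\|V\|_{\mathcal D}\le\sum_k2^{-k}=1$.

As a sum of nonnegative continuous functions, $V$ is lower semicontinuous. So $K_R=\{V\le R\}$ is closed. On $K_R$ we have

$$\tanh r_{n_k}\le v_k\le2^{-k}R\qquad\text{for every }k,$$

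and therefore $K_R$ is compact by (c). This proves the Proposition.

For $R>0$ we have $V/R\ge1$ on the open set $\mathcal P_p\setminus K_R$. By the definition of capacity,

$$\operatorname{Cap}(\mathcal P_p\setminus K_R)\le R^{-2}.$$

So $(K_R)_{R\in\mathbb N}$ is an increasing nest of compact sets, which is (Q1).

### Step 4. Separation of points

Consider the countably many cylinder functions $\mu\mapsto\mu(\cos\ell)$ and $\mu\mapsto\mu(\sin\ell)$, where $\ell$ is a rational linear combination of the $\ell_i$. They are continuous, and they belong to $\mathcal D$ by (C1).

Suppose they all agree at $\mu$ and $\nu$. For each $m$, the laws of $(\ell_1,\dots,\ell_m)$ under $\mu$ and $\nu$ have the same Fourier transform on $\mathbb Q^m$, hence on $\mathbb R^m$, so these laws coincide. It follows that $\mu=\nu$ on $\sigma(\ell_1,\ell_2,\dots)$. By (2), this $\sigma$-algebra contains all balls, so by separability it is the Borel $\sigma$-algebra. Hence $\mu=\nu$, and (Q3) holds with an empty exceptional set.

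Since (Q2) is (C2), the Theorem is proved. ∎

## 4. Consequences

**Image forms.** The quasi-regularity of the image forms in [RWW], including the Ornstein–Uhlenbeck type form, follows from the Theorem as it does there. We recall their argument. These forms are given by $\mathcal E(f)=\widetilde{\mathcal E}(f\circ\Psi)$, where $\Psi(\phi)=\mu_0\circ\phi^{-1}$ for $\phi\in L^p(\mu_0;X)$. They are defined by closure from a space of continuous functions, so (C2) holds. For a cylinder function $f$, the derivative of $f\circ\Psi$ at $\phi$ is $Df(\Psi(\phi))\circ\phi$. The assumed bound $\widetilde{\mathcal E}(F)\le C\sup_\phi\|\nabla F(\phi)\|^2_{L^q(\mu_0;X^*)}$ therefore gives (C1).

**Manifolds.** Steps 1 and 3 use only that $X$ is a complete separable metric space. So over any such space, the bound (3) implies (Q1). This gives the criterion over Riemannian manifolds, a setting left for future study in [RWW].

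**Corollary.** *Let $M$ be a complete connected finite-dimensional Riemannian manifold. Define cylinder functions on $\mathcal P_p(M)$ using bounded $C^1$ functions $\psi_i$ on $M$ with bounded gradient. Define $Df$ by* (1)*, and use the Riemannian norm in* (C1)*. Then* (C1) *and* (C2) *imply quasi-regularity on $\mathcal P_p(M)$.*

*Proof.* Define $d_n$ using the Riemannian distance. By [AFLR], a Lipschitz function on a separable Riemannian manifold can be approximated uniformly by smooth functions, with an arbitrarily small increase of the Lipschitz constant. Choose smooth functions $h_m$ with

$$|\nabla h_m|\le2,\qquad\big|h_m-\min(d_n,m)-2/m\big|\le1/m.$$

Then $1/m\le h_m\le\min(d_n,m)+3$, and $h_m\to d_n$ pointwise. So $f_m(\mu)=\tanh\|h_m\|_{L^p(\mu)}$ is a cylinder function, it satisfies (4) with an extra factor $2$, and $f_m\to u_n$ pointwise. The Lemma gives (3) with $4C$ in place of $C$, and Step 3 gives (Q1).

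For (Q3), use the functions $\mu\mapsto\mu(\psi)$, where $\psi$ runs through a countable subset of $C_c^1(M)$ that is uniformly dense in $C_0(M)$. ∎
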